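\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{On the optimal form of Deuring's argument for the zeros of a class of Dirichlet series\thanks{\textit{Keywords}: Dirichlet series; Epstein zeta function; Hecke's functional equation; Hardy's Theorem. \textit{2020 Mathematics Subject Classification}: 11M41, 11E45, 11F66.}}
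\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be a self-dual Dirichlet series satisfying Hecke's functional equation with parameter $r$. Ribeiro and Yakubovich deduced Hardy's Theorem for $\phi$ from the zeros, or from a subconvex estimate, of an Epstein zeta function attached to $\phi$, under a restriction on the abscissa of absolute convergence $\sigma_a$. We extend the first criterion to $\sigma_a<r+\frac12$ and show that it fails at $\sigma_a=r+\frac12$. From the second we remove the restriction altogether, and we obtain optimal exponents for the number of critical zeros and for the gaps between them. We also show that Berndt's condition $\sigma_a<\frac{r+1}2$ is best possible for every $r>0$.
\end{abstract}

\tableofcontents

\begin{center}\section{Introduction}\end{center}

Let $\theta(z)=\sum_{n\in\mathbb Z}e^{-\pi n^2z}$. The Mellin transform carries $\theta$ to $\zeta(2s)$, and $\theta^k$ to the Epstein zeta function of a sum of $k$ squares. In 1937 Deuring \cite{deuring} used the case $k=2$ to give a new proof of Hardy's Theorem: if $\zeta(s)$ had only finitely many zeros on its critical line, this Epstein zeta function would be larger than a known estimate permits.

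For a self-dual Dirichlet series $\phi$ satisfying Hecke's functional equation with parameter $r$, Hardy's Theorem can be false. Hecke \cite{hecke37} gave sufficient conditions for it, together with the counterexample $\zeta(s)\zeta(s-3)$, whose abscissa of absolute convergence is $\sigma_a=r=4$. Berndt \cite{berndt} proved that $\sigma_a<\frac{r+1}2$ is sufficient. For recent results which assume an Euler product, see \cite{msr,hmv}.

Ribeiro and Yakubovich \cite{ry} carried Deuring's argument over to this setting. Let $\cZ_k$ be the diagonal Epstein zeta function of $\phi$, which corresponds to the $k$-th power of its theta function. Their main result \cite[Theorem 4.1]{ry} says that $\phi$ has infinitely many zeros on $\re s=\frac r2$, provided that
\begin{equation}\label{ryrange}
\sigma_a<\min\left\{r+\tfrac12,\ 1+\tfrac r2\right\}
\end{equation}
and that, for some $k\in\{2,4,8,\dots\}$, either $\cZ_k$ has infinitely many zeros on $\re s=\frac{kr}2$, or
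\begin{equation}\label{subconvex}
\cZ_k\left(\tfrac{kr}2+it\right)=o\big(|t|^{\frac{k-1}2}\big).
\end{equation}
They note in \cite[Remark 4.2]{ry} that $\sigma_a<1+\frac r2$ can be dropped for Titchmarsh series, while their proof always requires $\sigma_a<r+\frac12$.

In this paper we determine how far these two criteria extend. We allow every integer $k\ge2$, and the zeros that we find have odd order. The criteria turn out to behave differently.
\begin{enumerate}
\item \textbf{The criterion by zeros} holds whenever $\sum_{\lambda_n\le x}|a(n)|=o(x^{r+1/2})$, and so for $\sigma_a<r+\frac12$. For every $r>0$ it becomes false when $o$ is replaced by $O$.
\item \textbf{The criterion by size} needs no condition on $\sigma_a$, and (\ref{subconvex}) is only required in mean square. It too becomes false when $o$ is replaced by $O$. If $\cZ_k$ is $O(t^\mu)$ in mean square, with $0<\mu<\frac{k-1}2$, then $\phi$ has $\gg T^{1-2\mu/(k-1)}$ critical zeros with ordinates in $[T,2T]$, and the gaps between them are $O(T^{(k+2\mu)/(2k-1)})$. Both exponents are optimal for all $r$, $k$ and $\mu$.
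\end{enumerate}

The positive statements form our main result, Theorem \ref{main} in Section \ref{sec2}. The negative ones require Dirichlet series whose behavior on the critical line can be prescribed. We build these with general frequencies in Section \ref{sec3}, and with Hecke's frequencies $\lambda_n=2\pi n/h$ in Section \ref{sec4}. Section \ref{sec5} contains the resulting examples. One of them has $\sigma_a=\frac{r+1}2$ and no critical zero at all, so Berndt's condition is sharp. The thresholds $r+\frac12$ and $\frac{r+1}2$ cannot be raised even for Hecke's frequencies. The cases that we leave open are listed in Remark \ref{open}.

\begin{center}\subsection{Notation and Definitions}\end{center}

\begin{definition}
Let $r>0$ and $0<\lambda_1<\lambda_2<\dots\to\infty$, and let $\phi(s)=\sum_{n\ge1}a(n)\lambda_n^{-s}\not\equiv0$ have a finite abscissa of absolute convergence $\sigma_a$. We write $\phi\in\cA_r$ if $\Lambda(s)=\Gamma(s)\phi(s)$ continues to $\mathbb C$ with at most simple poles at $0$ and $r$, tends to zero as $|\im s|\to\infty$ uniformly in vertical strips, and satisfies $\Lambda(s)=\overline{\Lambda(r-\bar s)}$.
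\end{definition}

These are the series considered in \cite[Theorem 4.1]{ry}. Put $\lambda_0=0$. By the Hecke--Bochner correspondence \cite{bochner}, the function $\Theta(z)=\sum_{n\ge0}a(n)e^{-\lambda_nz}$ satisfies
\begin{equation}\label{modular}
\Theta(z)=z^{-r}\,\overline{\Theta(1/\bar z)},\qquad\re z>0,
\end{equation}
if and only if $\phi\in\cA_r$ and $a(0)=-\phi(0)$. We give $a(0)$ this value.

\begin{definition}
For $k\ge2$, the diagonal Epstein zeta function of $\phi\in\cA_r$ is
\[
\cZ_k(s)=\sum_{\substack{n_1,\dots,n_k\ge0\\ \text{not all }0}}\frac{a(n_1)\cdots a(n_k)}{(\lambda_{n_1}+\dots+\lambda_{n_k})^s},\qquad\re s>k\sigma_a .
\]
Its theta function is $\Theta^k$, so that $\cZ_k\in\cA_{kr}$.
\end{definition}

We use the following conventions.
\begin{itemize}
\item $A(x)=\sum_{0<\lambda_n\le x}|a(n)|$, and $N(T)$ is the number of zeros $\frac r2+it$ of $\phi$ of odd order with $0<t\le T$.
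\item $W(t)=\frac1{2\pi}e^{\pi t/2}\Lambda(\frac r2+it)$. This function is real, and $N(T)$ counts its changes of sign. By Stirling's formula, $|W(t)|\asymp(1+t)^{(r-1)/2}|\phi(\frac r2+it)|$ for $t\ge0$.
\item A subscript $k$, as in $W_k$, denotes the corresponding object for $\cZ_k$.
\item $\|F\|_y$ is the norm of $F(t)e^{-yt}$ in $L^2(\mathbb R)$, and $F^{*j}$ is the $j$-fold convolution of $F$.
\item $\Psi(\xi)=\pi^{-1/2}\int_{-\infty}^\xi e^{-u^2}du$. This is an entire function with $\Psi(\xi)+\Psi(-\xi)=1$.
\end{itemize}

\begin{center}\subsection{Preliminary results}\end{center}

Let $u$ be holomorphic for $|\im\xi|<\frac\pi2$, with exponential decay in each closed substrip, and put
\[
\widehat u(t)=\frac{e^{\pi t/2}}{2\pi}\int_{\mathbb R}u(\xi)e^{it\xi}d\xi .
\]
For functions of this kind, Fourier inversion gives
\begin{equation}\label{inversion}
\widehat{uv}=\widehat u*\widehat v,\qquad u\left(x+\tfrac{i\pi}2-iy\right)=\int_{\mathbb R}\widehat u(t)e^{-(y+ix)t}dt\quad(0<y<\pi).
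\end{equation}
If $u$ is entire and decays exponentially in every horizontal strip, a shift of the contour gives $\widehat u(t)\ll e^{-|t|}$.

For $\phi\in\cA_r$ we set
\[
P(\xi)=a(0)e^{r\xi/2}\Psi(\xi)+\overline{a(0)}e^{-r\xi/2}\Psi(-\xi),\qquad g(\xi)=e^{r\xi/2}\Theta(e^\xi)-P(\xi).
\]
By (\ref{modular}), $g$ decays faster than any exponential. Since $\Theta_k=\Theta^k$,
\begin{equation}\label{power}
g_k+P_k=(g+P)^k .
\end{equation}
Moreover, for large $\re s$ and hence for all $s$,
\begin{equation}\label{mellin}
\int_{\mathbb R}g(\xi)e^{(s-r/2)\xi}d\xi=\Lambda(s)+a(0)\frac{e^{s^2/4}}s-\overline{a(0)}\,\frac{e^{(s-r)^2/4}}{s-r}.
\end{equation}
In particular $\widehat g(t)=W(t)+O(e^{-|t|})$. If $a(0)=0$, then $\widehat g=W$ and $W_k=W^{*k}$.

The first lemma is a form of the convexity bound.

\begin{lemma}\label{convex}
Let $\beta>\frac r2$ and $B>\max\{\beta,\sigma_a\}$. For $\sigma$ in a compact subset of $(r-\beta,\beta)$ and $|t|\ge1$,
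\[
e^{\pi|t|/2}\Lambda(\sigma+it)\ll|t|^{-1/2}\sum_{n\ge1}|a(n)|\min\left\{(|t|/\lambda_n)^\beta,\,(|t|/\lambda_n)^B\right\}.
\]
\end{lemma}

\begin{proof}
Let $I(s)=\frac1{2\pi i}\int_{\re w=B}\Lambda(w)e^{(w-s)^2}\frac{dw}{w-s}$. Moving the line to $\re w=r-B$ and using the functional equation, we get $\Lambda(s)=I(s)+\overline{I(r-\bar s)}+O(e^{-t^2})$. Expand both integrals termwise. Each term may be integrated on $\re w=\beta$ or on $\re w=B$, and Stirling's formula gives the two bounds.
\end{proof}

Thus $\phi$ has polynomial growth in vertical strips. The next lemma follows Ramachandra's method for mean values \cite{ramachandra}, and needs no assumption on the spacing of the $\lambda_n$.

\begin{lemma}\label{lower}
There is $c\in(0,1/r]$ such that, with $K(u)=\exp(-\cosh cu)$, for all large $v$ and $2v\le t\le3v$,
\[
\int_{v/2}^{3v/2}|W(u)|K(u-v)\,du\gg v^{\frac{r-1}2},\qquad\int_{v/2}^{3v/2}|W(u)W(t-u)|K(u-v)\,du\gg v^{r-1}.
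\]
\end{lemma}

\begin{proof}
Let $f$ be the quotient of $\phi$ by its first non-zero term. Choose $\sigma_0\ge\frac{3r}2$ with $|f-1|\le\frac15$ on $\re s=\sigma_0$, and put $c=1/(\sigma_0-\frac r2)$. Let $F(s)$ be either $f(s)$ or $f(s)\overline{f(\bar s+it)}$, so that $\re F\ge\frac12$ on this line. As $2\cos1>1$, we have $|K(u+i\eta)|^2\le K(u)$ for $|\eta|\le1/c$.

Integrate $F(s)K(i\sigma_0-is-v)^2$ around the rectangle $\frac r2\le\re s\le\sigma_0$, $\frac v2\le\im s\le\frac{3v}2$. The kernel is positive on the right side, whose contribution is therefore $\gg1$ in modulus. The horizontal sides give $O(v^CK(v/2))=o(1)$. Hence $\int_{v/2}^{3v/2}|F(\frac r2+iu)|K(u-v)\,du\gg1$.
\end{proof}

\begin{center}\section{The Epstein zeta functions and the zeros of a Dirichlet series}\label{sec2}\end{center}

We begin by bounding the set where $W$ keeps its sign. Like Hardy and Littlewood \cite{hl}, we use the mean square of a short average. Here that mean square is controlled by $\cZ_k$. Put
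\[
I_k(T)=1+\int_0^\infty\left|\cZ_k\left(\tfrac{kr}2+it\right)\right|^2(1+t)^{kr-1}e^{-2t/T}dt,
\]
and let $\mathcal S(T,H)$ be the set of $t\in[T,2T]$ for which $W$ does not change sign in $(t-2H,t+2H)$.

\begin{lemma}\label{measure}
Let $\phi\in\cA_r$ and $k\ge2$. There is $C_0$ such that, for large $T$ and $C_0\log\log T\le H\le T/4$,
\[
\operatorname{meas}\mathcal S(T,H)\ll T^{1-r}\,I_k(T)^{1/k}\,H^{-1+1/k}.
\]
\end{lemma}

\begin{proof}
Let $F(u)=\widehat g(u)e^{-u/T}$ and $J(t)=\frac1H\int_{t-H}^{t+H}(F*K)(v)\,dv$. Take $t\in\mathcal S(T,H)$ and $|v-t|\le H$. If $C_0$ is large, the range $|u-v|\ge H$ contributes $O(T^{-2})$ both to $(F*K)(v)$ and to the first integral of Lemma \ref{lower}. On the remaining range $W$ has a fixed sign, independent of $v$. Hence $|J(t)|\gg T^{(r-1)/2}$.

Shifting the contour by $1/c$ shows that the Fourier transform of $K$ is $O(e^{-r|x|})$. Write $\xi=x+\frac{i\pi}2-\frac iT$. By (\ref{inversion}) and Plancherel's theorem,
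\[
T^{r-1}\operatorname{meas}\mathcal S(T,H)\ll\int_{\mathbb R}|J(t)|^2dt\ll\int_{\mathbb R}\frac{|g(\xi)|^2e^{-2r|x|}}{1+H^2x^2}\,dx .
\]
From (\ref{power}) we have $|g(\xi)|\ll|g_k(\xi)|^{1/k}+e^{r|x|/2}$. By H\"older's inequality the last integral is therefore
\[
\ll H^{-1+1/k}\Big(\int_{\mathbb R}|g_k(\xi)|^2dx\Big)^{1/k}+H^{-1}.
\]
Finally, $\int|g_k(\xi)|^2dx=2\pi\|\widehat{g_k}\|_{1/T}^2\ll I_k(T)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\phi\in\cA_r$ and let $k\ge2$ be an integer.
\begin{enumerate}
\item Suppose that $A(x)=o(x^{r+1/2})$, as is the case when $\sigma_a<r+\frac12$. If $\cZ_k$ has infinitely many zeros $\frac{kr}2+it$ with $t>0$, or more generally if
\[
\liminf_{t\to+\infty}\ t^{-\frac{k-1}2}\left|\cZ_k\left(\tfrac{kr}2+it\right)\right|=0,
\]
then $N(T)\to\infty$.
\item Whatever the value of $\sigma_a$, if $\int_0^T|\cZ_k(\frac{kr}2+it)|^2dt=o(T^k)$, then $N(T)\to\infty$.
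\item Whatever the value of $\sigma_a$, suppose that $\int_0^T|\cZ_k(\frac{kr}2+it)|^2dt\ll T^{1+2\mu}$, where $0<\mu<\frac{k-1}2$. Then, for some constant $C$ and all large $T$,
\[
N(2T)-N(T)\gg T^{1-\frac{2\mu}{k-1}}\qquad\text{and}\qquad N\Big(T+C\,T^{\frac{k+2\mu}{2k-1}}\Big)>N(T).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of parts 2 and 3]
In part 2, a dyadic decomposition gives $I_k(T)=o(T^{kr+k-1})$. By Lemma \ref{measure}, $\mathcal S(T,T/4)$ has measure $o(T)$, and so $N(T)$ is unbounded.

In part 3 we have $I_k(T)\ll T^{kr+2\mu}$, whence
\begin{equation}\label{Sbound}
\operatorname{meas}\mathcal S(T,H)\ll T^{1+2\mu/k}H^{-1+1/k}.
\end{equation}
If $H$ is a large multiple of $T^{2\mu/(k-1)}$, this measure is at most $T/2$. Then $[T+2H,2T-2H]\setminus\mathcal S(T,H)$ has measure at least $T/4$. Each of its points is within $2H$ of a change of sign in $(T,2T)$, so there are $\gg T/H$ such changes.

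Next let $H=\frac15CT^{(k+2\mu)/(2k-1)}$. If $W$ keeps its sign in $(T,T+5H)$, then $\mathcal S(T+2H,H)$ has measure at least $H$. Now (\ref{Sbound}) gives $H^{2k-1}\ll T^{k+2\mu}$, which is false for large $C$.
\end{proof}

\begin{proof}[Proof of part 1]
Suppose that $N(T)$ is bounded. Replacing $\phi$ by $-\phi$ if necessary, we may assume that $W(t)\ge0$ for large $t$. Then $V=|\widehat g|$ satisfies
\begin{equation}\label{Vg}
V(t)-\widehat g(t)\ll e^{-|t|}.
\end{equation}
We shall show that $\widehat{g_k}(t)\sim V^{*k}(t)$ as $t\to+\infty$.

Put $e_j=\frac{j(r+1)}2-1$, so that $e_2=r$. Integrating Lemma \ref{lower} over $\frac t3\le v\le\frac t2$ gives $V^{*2}(t)\gg t^r$ and $\int_{t/6}^{3t/4}V\gg t^{(r+1)/2}$. By induction, for large $t$,
\begin{equation}\label{Vlower}
V^{*j}(t)\gg t^{e_j}\qquad(j\ge2).
\end{equation}

For $j\ge2$, let $\cO_j$ be the space of continuous functions which decay exponentially as $t\to-\infty$ and are $o(t^{e_j})$ as $t\to+\infty$. These spaces increase with $j$, and they are stable under convolution with bounded functions of exponential decay.

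Let $g^{(\tau)}(\xi)=e^{\tau\xi}g(\xi)$. By (\ref{mellin}), $\widehat{g^{(\tau)}}(t)$ is essentially $\frac1{2\pi}e^{\pi t/2}\Lambda(\frac r2+\tau+it)$. If $\beta<r+\frac12<B$, our hypothesis on $A(x)$ shows that the sum in Lemma \ref{convex} is $o(|t|^{r+1/2})$. Hence $\widehat{g^{(\tau)}}\in\cO_2$ for $|\tau|<\frac{r+1}2$, and in particular $V\in\cO_2$. Moreover,
\begin{equation}\label{shift}
\widehat{g^{(\pm\tau_j)}}\in\cO_{j+1},\qquad\tau_j=\tfrac{jr}2+\tfrac14,\quad j\ge1 .
\end{equation}
For $j=1$ we have just seen this. For $j\ge2$, Lemma \ref{convex} with $\beta=\max\{r+\frac12,\frac r2+\tau_j\}+\frac18$ gives the bound $O(t^{\beta-1/2})$, and $\beta-\frac12<e_{j+1}$.

\begin{claim}\label{absorb}
If $2\le j\le k$ and $F\in\cO_j$, then $(|F|*V^{*(k-j)})(t)=o(V^{*k}(t))$ as $t\to+\infty$.
\end{claim}

To prove the claim we use downward induction on $j$. The case $j=k$ is (\ref{Vlower}). Let $j<k$ and $\epsilon>0$. By (\ref{Vlower}), $|F|\le\epsilon V^{*j}+D$ for some bounded $D\ge0$ of exponential decay. Therefore
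\[
|F|*V^{*(k-j)}\le\epsilon V^{*k}+(D*V)*V^{*(k-j-1)}.
\]
As $D*V\in\cO_2\subset\cO_{j+1}$, the last term is $o(V^{*k})$, and the claim follows.

\medskip

By (\ref{power}) and (\ref{inversion}),
\begin{equation}\label{expand}
\widehat{g_k}=\widehat g^{\,*k}+\sum_{j=1}^{k-1}\binom kj\,\widehat{P^jg}*\widehat g^{\,*(k-j-1)}+\widehat{P^k-P_k}.
\end{equation}
The functions $P^k-P_k$ and $m_\pm(\xi)=P(\xi)^j\Psi(\pm\xi)e^{\mp\tau_j\xi}$ are entire and decay exponentially in every horizontal strip, so their transforms are $O(e^{-|t|})$. Since $P^jg=m_+g^{(\tau_j)}+m_-g^{(-\tau_j)}$, it follows from (\ref{shift}) that $\widehat{P^jg}\in\cO_{j+1}$. By Claim \ref{absorb}, every term of (\ref{expand}) after the first is $o(V^{*k})$. For the first term,
\[
|\widehat g^{\,*k}-V^{*k}|\le k\,\big(|V-\widehat g|*V\big)*V^{*(k-2)}=o(V^{*k}),
\]
by (\ref{Vg}) and the claim with $j=2$.

Thus $W_k(t)\sim V^{*k}(t)\gg t^{e_k}$. This means that $|\cZ_k(\frac{kr}2+it)|\gg t^{(k-1)/2}$ for all large $t$, contrary to the hypothesis.
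\end{proof}

\begin{remark}
Negative ordinates are covered by applying the theorem to $\overline{\phi(\bar s)}$. Hence parts 1 and 2 contain \cite[Theorem 4.1]{ry}. For $\mu=0$, the proof of part 3 gives $N(2T)-N(T)\gg T/\log\log T$.
\end{remark}

In Berndt's range, the gap estimate of \cite[Corollary 4.6]{ry} gives $\gg T^{(r+1)/2-\sigma_a-\epsilon}$ zeros. Theorem \ref{main} doubles this exponent.

\begin{corollary}
If $\phi\in\cA_r$ and $\sigma_a<\frac{r+1}2$, then $N(2T)-N(T)\gg T^{r+1-2\sigma_a-\epsilon}$ for every $\epsilon>0$.
\end{corollary}

\begin{proof}
One always has $\sigma_a\ge\frac r2$ (see the proof of \cite[Theorem 4.1]{ry}). By Lemma \ref{convex} for $\cZ_k$, the mean square bound of part 3 holds for every $\mu>k(\sigma_a-\frac r2)$. Now take $k$ large.
\end{proof}

\begin{center}\section{Dirichlet series with prescribed behavior on the critical line}\label{sec3}\end{center}

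Let $\cA_r^0$ consist of the series in $\cA_r$ with real coefficients and $a(0)=0$. These are entire. It is convenient to admit the zero series in Sections \ref{sec3} and \ref{sec4}; in every application it will be clear that $W\not\equiv0$.

We call a real function $F$ \emph{symmetric} if $F(-t)=e^{-\pi t}F(t)$. This holds for $W$ when $\phi\in\cA_r^0$. For symmetric $F$, the norm $\|F\|_y$ decreases on $0<y\le\frac\pi2$, and at least half of $\|F\|_y^2$ comes from $t\ge0$.

We first describe the functions that $W$ will imitate. Fix a real even $\chi\in C_c^\infty(-1,1)$ such that $\kappa(t)=\int\chi(x)e^{itx}dx$ is non-negative on $\mathbb R$ and at least $1$ on $[-1,1]$. A multiple of the convolution square of an even bump function will do. Let
\[
\omega(t)=\Psi(t)+e^{\pi t}\Psi(-t).
\]
This function is entire and symmetric, and $0\le\omega(t)-1\ll e^{-t^2/2}$ for $t\ge0$. For $0<\re s<\pi$,
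\[
Q(s):=\int_{\mathbb R}\omega(t)e^{-st}dt=\frac{e^{s^2/4}}s+\frac{e^{(\pi-s)^2/4}}{\pi-s}.
\]
For a real sequence $b=(b_m)_{m\ge0}$ of polynomial growth we put
\[
W_b(t)=\omega(t)\sum_{m\ge0}b_m\big(\kappa(t-m)+\kappa(t+m)\big),\qquad\|b\|_y=\Big(\sum_{m\ge0}b_m^2e^{-2ym}\Big)^{1/2}.
\]
Then $W_b$ is symmetric, and
\begin{equation}\label{laplace}
\int_{\mathbb R}W_b(t)e^{-st}dt=2\sum_{m\ge0}b_m\int_{-1}^1\cos(mx)\chi(x)Q(s-ix)\,dx .
\end{equation}
For every $\ell>0$ we also have
\begin{equation}\label{Wb}
\|W_b\|_y\ll_\ell\|b\|_{y/2}+\sup_m|b_m|(1+m)^{-\ell},\qquad0<y\le1 .
\end{equation}
Indeed, for $t\ge0$ we use $e^{-yt}\le e^{-ym/2}$ when $m\le2t$, and the rapid decay of $\kappa$ when $m>2t$.

We reserve the letter $d$ for the sequence $d_m=(1+m)^{(r-1)/2}$. It satisfies $W_d(t)\asymp(1+t)^{(r-1)/2}$ for $t\ge0$, and $\|W_d\|_y\ll y^{-r/2}$.

\begin{definition}
A real measure $\nu$ on $(0,\infty)$ has the symmetric function $F$ as its \emph{profile} if, for $\re z>0$ and with absolute convergence,
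\[
\Theta_\nu(z):=\int x^{\frac{r-1}2}e^{-xz}d\nu(x)=z^{-r/2}\int_{\mathbb R}F(t)e^{-\pi t/2}z^{-it}dt .
\]
\end{definition}

In that case $\Theta_\nu(z)=z^{-r}\Theta_\nu(1/z)$. Suppose in addition that $\nu=\sum a(n)\lambda_n^{(1-r)/2}\delta_{\lambda_n}$ and that its total variation grows polynomially. Then $\phi\in\cA_r^0$ by (\ref{modular}), and $W=F$ almost everywhere by (\ref{inversion}). We shall identify a function $p$ with the measure $p(x)dx$.

\begin{lemma}\label{density}
Let $\rho\ge\frac r2$, and suppose that $\sum_{m\le U}b_m^2\le M^2U^{2\rho}$ for $U\ge1$. Then $W_b$ is the profile of a function $p_b$ with
\[
\int_0^1\frac{p_b(x)^2}{x^2}\,dx\ll M^2,\qquad\int_0^Xp_b(x)^2dx\ll M^2X^{2\rho+1-r}\quad(X\ge1).
\]
\end{lemma}

\begin{proof}
First let $b$ have finite support, and define the entire function $\Lambda_b$ by $\Lambda_b(\frac r2+it)=2\pi e^{-\pi t/2}W_b(t)$. For fixed $\sigma>0$ and every $\ell$, Stirling's formula gives
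\[
\frac{\Lambda_b(\sigma+it)}{\Gamma(\sigma+it)}\ll\sum_m|b_m|(1+m)^{\frac12-\sigma}\big(1+\big||t|-m\big|\big)^{-\ell}.
\]
By Mellin inversion, $\Lambda_b(s)/\Gamma(s)=\int_0^\infty p_b(x)x^{(r-1)/2-s}dx$ for a real function $p_b$. It has profile $W_b$ by the Cahen--Mellin integral, and Plancherel's theorem gives
\[
\int_0^\infty p_b(x)^2x^{r-2\sigma}dx\ll\sum_mb_m^2(1+m)^{1-2\sigma}.
\]
With $\sigma=\rho+1$, this inequality extends the construction to general $b$ and proves the first bound. For the second, apply it with $\sigma=\frac r2$ to the terms $m\le X$, and with $\sigma=\rho+1$ to the terms $m>X$.
\end{proof}

We now replace $p_b$ by a discrete measure, while keeping control of the profile.

\begin{proposition}\label{general}
Let $b$ and $\rho$ be as in Lemma \ref{density}, and let $\epsilon>0$. For each of the following two properties there is $\phi\in\cA_r^0$, with $A(x)\ll x^{\rho+1/2}$, such that $E=W-W_b$ has that property for $t\ge0$, $0<y\le1$ and $x\in\mathbb R$:
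\begin{itemize}
\item[(i)] $E(t)\gg(1+t)^{\frac{r-1}2}$ and $\|E\|_y\le\epsilon y^{-r/2}$;
\item[(ii)] $E(t)\ll(1+t)^{\frac{r-1}2}\log(2+t)$ and $\int_{\mathbb R}E(u)e^{-(y+ix)u}du\ll y^{-r/2}\log(2/y)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The Hankel transform.} For a real measure $\upsilon$ with bounded support and $[\upsilon]:=\int x^{-1/2}d|\upsilon|<\infty$, put
\[
\cH\upsilon(v)=\int J_{r-1}(2\sqrt{xv})\,d\upsilon(x),\qquad\widetilde\upsilon(t)=\int x^{-\frac12-it}d\upsilon(x).
\]
It is classical that $\cH$ preserves the norm of $L^2(0,\infty)$. Weber's integral \cite[\S13.3]{watson} says that $\Theta_{\cH\upsilon}(z)=z^{-r}\Theta_\upsilon(1/z)$. Hence $\upsilon+\cH\upsilon$ has the profile $2\re(\gamma\widetilde\upsilon)$, where $\gamma(t)=\frac1{2\pi}e^{\pi t/2}\Gamma(\frac r2+it)$. The kernel of $\cH$ is $(xv)^{(r-1)/2}$ times an entire function of $xv$, and it is $O((xv)^{-1/2}+(xv)^{-1/4})$.

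We need a fact familiar from the theory of Sonine spaces \cite{debranges}: the operator $u\mapsto u+(\cH u)|_{(0,X)}$ is invertible on $L^2(0,X)$. It is the identity plus a Hilbert--Schmidt operator, so it suffices to check injectivity. If $u$ is in the null space, then $\cH u$ vanishes on $(X,\infty)$, because $\cH$ preserves norms. By analyticity $\cH u=0$, and so $u=0$.

\smallskip
\emph{The inductive step.} In case (i) let $\nu_0=p_{b+\eta d}$ with a small $\eta>0$, and in case (ii) let $\nu_0=p_b$. Suppose that $\nu_j$ has a profile, consists of finitely many atoms on $(0,j]$, and has a density $f_j$ on $(j,\infty)$ which is square integrable on bounded sets.

On $(j,j+1]$ let $d\varsigma=f_j(x)x^{-1/2}dx$ and $d\varsigma^*=(1+|\log x|)d|\varsigma|$. These measures are finite; for $j=0$ this follows from Lemma \ref{density}. For $q\in\mathbb N$ put $x_q=\lceil qx\rceil/q$, and define a measure $e$ by
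\[
\int F(x)x^{-1/2}de(x)=\int\big(F(x_q)-F(x)\big)\,d\varsigma(x).
\]
Adding $e$ to $\nu_j$ replaces $f_j$ on $(j,j+1]$ by finitely many atoms. In what follows $j$ is fixed and $q\to\infty$. Then $[e]$ is bounded, while $\widetilde e(t)$ and $v^{(1-r)/2}\cH e(v)$ tend to zero uniformly on bounded sets.

Let $c_m=\max_{m\le t\le m+1}|\widetilde e(t)|$, so that $c_m^2\ll\int_m^{m+1}(|\widetilde e|^2+|\widetilde e\,'|^2)$. Inserting the weight $e^{-t^2/U^2}$ and expanding the squares, we find for $U\ge1$ that
\[
\frac1U\sum_{m\le U}c_m^2\ll\iint\Big(e^{-\frac14U^2\log^2(x_q/v_q)}+e^{-\frac14U^2\log^2(x/v)}\Big)d\varsigma^*(x)\,d\varsigma^*(v).
\]
By dominated convergence the right side tends to zero as $\min\{U,q\}\to\infty$. For bounded $U$ the left side tends to zero as $q\to\infty$. Hence it does so uniformly in $U\ge1$.

In case (ii) let $b'=0$. In case (i) let $b'_m=Cd_mc_m$, with $C=C(r)$ so large that $W_{b'}\ge2|\gamma\widetilde e|$. In both cases $\sum_{m\le U}b_m'^2=o(1)U^r$, uniformly in $U\ge1$. Thus Lemma \ref{density} applies to $b'$ with $\rho=\frac r2$ and $M=o(1)$, and (\ref{Wb}) gives $\|W_{b'}\|_y=o(1)y^{-r/2}$.

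Let $u\in L^2(0,j+1)$ be the solution of
\begin{equation}\label{correct}
u+\cH u=-\cH e-p_{b'}\qquad\text{on }(0,j+1).
\end{equation}
The right side tends to zero in $L^2$, and therefore so does $u$. As $\cH u(v)\ll v^{(r-1)/2}\|u\|_{L^2}$ on $(0,j+1)$, equation (\ref{correct}) shows that $[u]\to0$ as well. We put
\[
\upsilon=e+u,\qquad\nu_{j+1}=\nu_j+\upsilon+\cH\upsilon+p_{b'} .
\]
By (\ref{correct}), $\nu_{j+1}=\nu_j+e$ on $(0,j+1]$. Beyond $j+1$ its density is $f_{j+1}=f_j+\cH\upsilon+p_{b'}$. The profile has increased by
\[
E_j=2\re(\gamma\widetilde\upsilon)+W_{b'} .
\]

\smallskip
\emph{The choice of $q$.} On $[1,\infty)$ the function $\cH\upsilon$ is $O(v^{-1/4})$ and tends to zero locally uniformly, hence uniformly. So for large $q$,
\begin{equation}\label{variation}
\int_{j+1}^X|f_{j+1}-f_j|\le2^{-j}X\qquad(X\ge j+1).
\end{equation}
In case (i) we have $-2[u]\,|\gamma|\le E_j\le2W_{b'}+2[u]\,|\gamma|$. We may therefore also require
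\[
E_j\ge-2^{-j-2}\eta W_d,\qquad\|E_j\|_y\le2^{-j}\eta\,y^{-r/2}.
\]
In case (ii), $\widetilde\upsilon$ is bounded and tends to zero locally uniformly. With $z=e^{x+i\pi/2-iy}$,
\[
\int_{\mathbb R}E_j(t)e^{-(y+ix)t}dt=z^{r/2}\Theta_\upsilon(z)+z^{-r/2}\Theta_\upsilon(1/z)\ll[\upsilon]\,y^{-r/2}.
\]
For fixed $y_0>0$, this integral tends to zero uniformly in $x\in\mathbb R$ and $y_0\le y\le1$, by dominated convergence. We may therefore require
\[
|E_j(t)|\le2^{-j}|\gamma(t)|\log(2+|t|),\qquad\Big|\int_{\mathbb R}E_j(t)e^{-(y+ix)t}dt\Big|\le2^{-j}y^{-r/2}\log(2/y).
\]

\smallskip
\emph{The limit.} Let $\nu$ be the discrete measure which agrees with $\nu_j$ on $(0,j]$ for each $j$. For $j\ge1$, the passage to atoms on $(j,j+1]$ multiplies the total variation by at most $\sqrt2$. By Lemma \ref{density} and (\ref{variation}), the variations of $\nu$ and of all the $\nu_j$ on $(0,X]$ are uniformly $O(X^{\rho+1-r/2})$ for $X\ge1$. Hence $\Theta_{\nu_j}\to\Theta_\nu$, and partial summation gives $A(x)\ll x^{\rho+1/2}$.

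The profiles converge in every norm $\|\cdot\|_y$, so their limit is the profile of $\nu$. Thus $\nu$ defines a series in $\cA_r^0$, with $E=\eta W_d+\sum E_j$ in case (i) and $E=\sum E_j$ in case (ii). If $\eta$ is small, the stated bounds follow almost everywhere, and then everywhere by continuity.
\end{proof}

\begin{center}\section{The construction for Dirichlet series with a signature}\label{sec4}\end{center}

The frequencies produced in Section \ref{sec3} may be very dense. We now prove a version of property (i) for $\lambda_n=2\pi n/h$, that is, for Hecke's signature $(h,r,1)$. For $h>2$ these series form a space of infinite dimension \cite{hecke36}. Our solution is in effect a Poincar\'e series; compare Knopp \cite{knopp}.

Fix $0<\alpha\le\frac12$, $L\ge1$ and a function $w$ on $(0,\infty)$. We assume that $y^{r/2+\alpha}w(y)$ is non-increasing and at least $1$, and that $w(y)$ grows at most polynomially in $1/y$ as $y\to0$. In particular
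\begin{equation}\label{wdecay}
w(Dy)\le D^{-r/2-\alpha}w(y)\qquad(D\ge1).
\end{equation}
Put
\[
|b|=\sup_{0<y\le1}\frac{\|b\|_y}{w(y/L)},\qquad w_1(y)=w\Big(\frac y{40L}\Big).
\]
Implied constants in this section are independent of $h$ and $b$, unless otherwise indicated.

\begin{lemma}\label{linear}
For all large $h$ there is a linear map $b\mapsto\phi\in\cA_r^0$, defined for $|b|<\infty$ and with $\lambda_n=2\pi n/h$, such that $A(x)\ll_h|b|\,x^{1/2}w_1(1/x)$ and such that $E_b=W-W_b$ satisfies
\[
\|E_b\|_y+\|E_b'\|_y\ll h^{-1/2}\,|b|\,w(y),\qquad0<y\le1 .
\]
\end{lemma}

\begin{proof}
Let $\Omega=\{\re z>0\}\cup\{|\im z|>8\}$ and $\Pi=\{0<\re z<1,\ |\im z|\le8\}$. Let $X$ be the real Banach space of holomorphic functions on $\Omega$ which are real on the positive axis and have finite norm
\[
\|G\|_X=\sup_{z\in\Omega\setminus\Pi}|z|^{r+1}|G(z)|+\sup_{0<y\le1}\frac1{w_1(y)}\Big(\int_{-8}^8|G(y+ix)|^2dx\Big)^{1/2}.
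\]

\emph{The initial function.} Let $\Theta_b(z)=z^{-r/2}\int W_b(t)e^{-\pi t/2}z^{-it}dt$. We claim that $\|\Theta_b\|_X\ll|b|$. Take $s=\frac\pi2+i\log z$ in (\ref{laplace}) and integrate by parts repeatedly in $x$. This continues $\Theta_b$ to $|\arg z|<\pi$, outside the segments $\pm i[e^{-1},e]$. It also gives
\[
\Theta_b(z)\ll|b|\exp\big(-\tfrac15\log^2|z|\big)\qquad\text{if }z\in\Omega\setminus\Pi\text{ or }|z|\le\tfrac18 .
\]
By the mean value inequality on discs of radius $y/2$, the integral $\int_{-8}^8|\Theta_b(y+ix)|^2dx$ is $O(1/y)$ times the area integral of $|\Theta_b|^2$ over $\frac y2<\re z<\frac{3y}2$, $|\im z|<9$. The points of this rectangle with $|z|>\frac18$ make an angle between $y/20$ and $20y$ with the imaginary axis. Polar coordinates, Plancherel's theorem on each ray and (\ref{Wb}) now give
\[
\int_{-8}^8|\Theta_b(y+ix)|^2dx\ll|b|^2+\|W_b\|_{y/20}^2\ll|b|^2w_1(y)^2 .
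\]

\emph{Periodization.} Let $h\ge320L$ and $\|G\|_X\le1$. Put
\[
\cE G(z)=\sum_{n\ne0}G(z+inh),\qquad F=G+\cE G .
\]
The function $\cE G$ is holomorphic for $\re z>0$ and in the strip $|\im z|\le h/2$, and it is $O(h^{-r-1})$ in that strip. The function $F$ has period $ih$ and tends to zero as $\re z\to\infty$, so that $F(z)=\sum_{n\ge1}a(n)e^{-2\pi nz/h}$ with real $a(n)$. For all $y>0$,
\begin{equation}\label{period}
h\sum_{n\ge1}a(n)^2e^{-4\pi ny/h}=\int_{-h/2}^{h/2}|F(y+ix)|^2dx\ll w_1(y)^2 .
\end{equation}
This is clear for $y\le1$. For $1\le y\le h$ the integral is $O(y^{-2r-1})$, and the exponential decay of the sum extends that bound to $y\ge h$. Finally, $y^{-2r-1}\le w_1(y)^2$ for $y\ge1$.

Let $\mathcal C$ be a part of a line or circle lying in $\{|z|\le2D,\ Y\le\re z\le4Y\}$, where $D\ge h/2$. The mean value inequality on discs of radius $Y/2$, together with (\ref{period}), gives
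\begin{equation}\label{arc}
\int_{\mathcal C}|F(z)|^2|dz|\ll\frac Dh\,w_1(Y/2)^2 .
\end{equation}
In the sums below, $D$ runs through $h/2,\,h,\,2h,\dots$.

\smallskip
\emph{A contraction.} Define a holomorphic function on $\Omega$ by
\[
\cT G(z)=z^{-r}\cE G(1/z)-\cE G(0)(1+z)^{-r}.
\]
For $|z|\ge1$ the leading terms cancel, and $\cT G(z)\ll h^{-r-1}|z|^{-r-1}$. For $z\in\Pi$ with $|z|\ge2/h$ we have $\cT G(z)\ll1/h$. For $|z|<2/h$ we write $\cE G=F-G$ and obtain $\cT G(z)=z^{-r}F(1/z)+O(1/h)$. The map $\zeta=1/z$ sends the line $\re z=y$ to the circle $\re\zeta=y|\zeta|^2$. By (\ref{arc}) and (\ref{wdecay}),
\[
\int_{\substack{\re z=y\\|z|<2/h}}|z^{-r}F(1/z)|^2|dz|=\int|\zeta|^{2r-2}|F(\zeta)|^2|d\zeta|\ll\sum_D\frac{D^{2r-1}}h\,w_1\Big(\frac{yD^2}2\Big)^2\ll\frac{w_1(y)^2}{h^2}.
\]
Hence $\cT$ has norm $O(1/h)$ on $X$.

Now normalize $|b|=1$, and let $G$ solve $G=\Theta_b+\cT G$, so that $\|G\|_X\ll1$. Then
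\[
F(z)=\Theta_b(z)+\cE G(z)+z^{-r}\cE G(1/z)-\cE G(0)(1+z)^{-r}
\]
satisfies $F(z)=z^{-r}F(1/z)$. It is therefore the theta function of some $\phi\in\cA_r^0$. The bound for $A(x)$ follows from (\ref{period}) with $y=1/x$ and Cauchy's inequality.

\smallskip
\emph{The error.} Let $z=\varrho e^{i(\pi/2-y)}$. By Plancherel's theorem and the symmetry $\varrho\mapsto1/\varrho$,
\[
\|E_b\|_y^2+\|E_b'\|_y^2\ll\int_1^\infty|F(z)-\Theta_b(z)|^2\varrho^{r-1}(1+\log^2\varrho)\,d\varrho .
\]
For $\varrho\le h/2$ we have $F-\Theta_b=\cT G+\cE G\ll h^{-r-1}$, which contributes $O(1/h)$. For $\varrho>h/2$, the function $\Theta_b\ll\varrho^{-r-1}$ also contributes $O(1/h)$. By (\ref{arc}) and (\ref{wdecay}), the contribution of $F$ on this range is
\[
\ll\sum_D\frac{D^r\log^2D}h\,w\Big(\frac{Dy}{160L}\Big)^2\ll\frac{w(y)^2}h\sum_DD^{-2\alpha}\log^2D\ll\frac{w(y)^2}h .\qedhere
\]
\end{proof}

The error $E_b$ is only small in mean square. To control its sign we add a majorant for it, then a majorant for the new error, and so on. This is the iteration of Rubio de Francia \cite{rubio}.

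\begin{proposition}\label{ordinary}
Let $|b|<\infty$ and $\epsilon>0$. For all large $h$ there is $\phi\in\cA_r^0$, with $\lambda_n=2\pi n/h$ and $A(x)\ll_{h,b}x^{1/2}w_1(1/x)$, such that $E=W-W_b$ satisfies
\[
E(t)\gg_\epsilon(1+t)^{\frac{r-1}2}\quad(t\ge0),\qquad\|E\|_y\le\epsilon\,w(y/2)\quad(0<y\le1).
\]
\end{proposition}

\begin{proof}
With a small $\eta>0$, define
\[
b^{(0)}=b+\eta d,\qquad b^{(n+1)}_m=\max_{m\le t\le m+1}|E_{b^{(n)}}(t)|.
\]
By Lemma \ref{linear}, $\|b^{(n+1)}\|_y\ll h^{-1/2}|b^{(n)}|\,w(y)$. As $w(y)\le w(y/L)$, we get $|b^{(n+1)}|\le\frac12|b^{(n)}|$ for large $h$. Apply the lemma to $\sum_nb^{(n)}$. The resulting series has
\[
E=\eta W_d+\sum_{n\ge0}\big(W_{b^{(n+1)}}+E_{b^{(n)}}\big).
\]
Each bracket lies between $0$ and $2W_{b^{(n+1)}}$. Hence $E\ge\eta W_d$, and (\ref{Wb}) gives $\|E\|_y\ll(\eta+h^{-1/2}|b^{(0)}|)\,w(y/2)$.
\end{proof}

\begin{center}\section{A class of examples showing that the results are optimal}\label{sec5}\end{center}

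For $\phi\in\cA_r^0$ we have $W_k=W^{*k}$. We shall estimate convolutions of symmetric functions by
\begin{equation}\label{young}
|(F_1*\dots*F_k)(t)|\le e^{yt}\|F_1\|_y\|F_2\|_y\prod_{i=3}^k\int_{\mathbb R}|F_i(u)|e^{-yu}du
\end{equation}
and
\begin{equation}\label{L1}
\int_{\mathbb R}|F(u)|e^{-yu}du\le2y^{-1/2}\|F\|_{y/2},
\end{equation}
both valid for $0<y\le1$.

The first examples show that $o$ cannot be replaced by $O$ in (\ref{subconvex}) or in part 2 of Theorem \ref{main}. They also show that Berndt's condition is sharp.

\begin{theorem}\label{nozeros}
Let $r>0$.
\begin{enumerate}
\item There is $\phi\in\cA_r^0$ with no zero on the critical line such that $A(x)\ll x^{(r+1)/2}$ and, for every $k\ge2$, $\cZ_k(\frac{kr}2+it)\ll(1+|t|)^{(k-1)/2}$.
\item Let $0<\delta\le\frac12$. For all large $h$ there is $\phi\in\cA_r^0$, with $\lambda_n=2\pi n/h$ and no zero on the critical line, such that $\sigma_a\le\frac{r+1}2+\delta$ and, for every $k\ge2$, $\cZ_k(\frac{kr}2+it)\ll(1+|t|)^{(k-1)/2+k\delta}$.
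\end{enumerate}
\end{theorem}

\begin{proof}
Take $b=0$. For part 1, use Proposition \ref{general}(i) with $\rho=\frac r2$, and put $\delta=0$. For part 2, use Proposition \ref{ordinary} with $\alpha=\delta$, $L=1$ and $w(y)=y^{-r/2-\delta}$. In both cases $W>0$ everywhere, $A(x)\ll x^{(r+1)/2+\delta}$ and $\|W\|_y\ll y^{-r/2-\delta}$. For $t\ge1$, (\ref{young}) and (\ref{L1}) with $y=1/t$ give $W_k(t)\ll t^{k(r+1)/2-1+k\delta}$, which is the stated estimate.
\end{proof}

Next we show that the hypothesis on $A(x)$ in part 1 of Theorem \ref{main} is optimal. The idea is to make $W$ negative near the origin and to give it a sparse sequence of high peaks.

\begin{theorem}\label{peaks}
Let $r>0$ and $k\ge2$, and suppose that $k=2$ or $r\ge1$. There is $\phi\in\cA_r^0$ which has only finitely many zeros on its critical line, while $\cZ_k$ has infinitely many zeros of odd order on its own. We may require either of the following:
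\begin{enumerate}
\item $A(x)\ll x^{r+1/2}$;
\item $\sigma_a\le r+\frac12+\delta$ and $\lambda_n=2\pi n/h$, for any given $0<\delta\le1$ and any sufficiently large $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho=r$ in case 1 and $\rho=r+\delta$ in case 2. Let $T_1$ be a large integer and $T_{j+1}=2^{T_j}$. Put $b_0=-1$, $b_{T_j}=T_j^\rho$, and $b_m=0$ for all other $m$. In case 1 apply Proposition \ref{general}(i). In case 2 apply Proposition \ref{ordinary} with
\[
\alpha=\frac\delta{4k},\qquad L=\frac{8\rho}\alpha,\qquad w(y)=y^{-r/2-\alpha}\Big(1+\sum_jT_j^{\rho-r/2-\alpha}e^{-LT_jy/2}\Big).
\]
Here $|b|<\infty$, because $T^{r/2+\alpha}e^{-Ty/2}\ll y^{-r/2-\alpha}$. Also $w(y)\ll y^{-\rho}$ for $y\le1$.

In both cases $A(x)\ll x^{\rho+1/2}$. Moreover $\|E\|_y\ll\epsilon y^{-\rho}$, with a constant independent of $\epsilon$ and $T_1$. Since $W\ge E-2\omega\kappa>0$ for large $t$, and $W$ is symmetric, $\phi$ has finitely many critical zeros. The rapid decay of $\kappa$ gives
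\begin{equation}\label{dip}
\int_{\mathbb R}W\,\kappa^{*(k-1)}=-c_0+O(\epsilon+1/T_1),\qquad c_0=2\int_{\mathbb R}\omega\,\kappa\,\kappa^{*(k-1)}>0 .
\end{equation}

Let $T=T_j$ with $j\to\infty$, and write $W=S+R$, where $S(t)=T^\rho\omega(t)(\kappa(t-T)+\kappa(t+T))$. For every $\ell$,
\begin{equation}\label{peak}
S(t)=T^\rho\kappa(t-T)+O\big((T+|t|)^{-\ell}\big),
\end{equation}
and $R$ has polynomial growth, uniformly in $j$. Take $y=1/T$ in case 1 and $y=\alpha\log T/T$ in case 2. By (\ref{Wb}), $\|W_b-S\|_{y/2}\ll\log^\rho T$. Hence
\[
\|R\|_{y/2}\ll\epsilon T^{r/2}\quad\text{in case 1},\qquad\|R\|_{y/2}\ll T^{r/2+2\alpha}\quad\text{in case 2}.
\]
For the second bound, note that the choice of $L$ makes the $j$-th term of the sum in $w(y/4)$ at most $1$.

Let $t\le kT$ and $2\le i\le k$. By (\ref{young}) and (\ref{L1}),
\[
(R^{*i}*S^{*(k-i)})(t)\ll e^{kyT}\,\|R\|_{y/2}^i\,T^{\frac{i-2}2+(k-i)\rho}\ll\epsilon^2\,T^{(k-1)\rho}.
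\]
The last step uses $(i-2)(1-r)\le0$ and, in case 2, $3k\alpha<\delta$. In the same way $(R*S^{*(k-1)})(t)=o(T^{k\rho})$. Expanding $W_k=(S+R)^{*k}$ and using (\ref{peak}), we obtain
\begin{align*}
W_k(kT)&=T^{k\rho}\big(\kappa^{*k}(0)+o(1)\big),\\
W_k((k-1)T)&=T^{(k-1)\rho}\Big(k\int_{\mathbb R}W\,\kappa^{*(k-1)}+O(\epsilon^2)+o(1)\Big).
\end{align*}
The first value is positive. By (\ref{dip}) the second is negative, if $\epsilon$ is small and $T_1$ is large. So $W_k$ changes sign between $(k-1)T_j$ and $kT_j$ for every large $j$.
\end{proof}

The last examples show that neither exponent in part 3 of Theorem \ref{main} can be improved.

\begin{theorem}\label{few}
Let $r>0$, $k\ge2$ and $0<\mu<\frac{k-1}2$, and put $\beta=1-\frac{2\mu}{k-1}$ and $\vartheta=\frac{k+2\mu}{2k-1}$. There is $\phi\in\cA_r^0$ with
\[
\int_0^T\left|\cZ_k\left(\tfrac{kr}2+it\right)\right|^2dt\ll T^{1+2\mu+\epsilon}\qquad\text{for every }\epsilon>0,
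\]
which has $O(T^\beta\log T)$ critical zeros up to height $T$. For some $c>0$ and arbitrarily large $T$, it has no critical zero with ordinate in $[T,T+cT^\vartheta]$.
\end{theorem}

\begin{proof}
For large $n$, divide the integers of $[2^n,2^{n+1})$ into one block of length $\asymp2^{n\vartheta}$ and $O(2^{n\beta})$ blocks of length $O(2^{n(1-\beta)})$. Put $b_m=\pm m^{(r-1)/2}\log^2m$, with a sign that is constant on each block, and put $b_m=0$ for small $m$. Let $D_n(x)=\sum_{2^n\le m<2^{n+1}}b_me^{imx}$.

By interpolation between $L^2$ and $L^\infty$, the part of $D_n$ coming from a block $I$ has norm $O(2^{n(r-1)/2}n^2|I|^{1-1/(2k)})$ in $L^{2k}(-\pi,\pi)$. By the inequalities of Khintchine and Minkowski, the signs can be chosen so that
\begin{equation}\label{khintchine}
\|D_n\|_{L^{2k}}^2\ll2^{n(r-1)}n^4\sum_I|I|^{2-1/k}\ll2^{n(r+2\mu/k)}n^4 .
\end{equation}
Let $\phi$ be given by Proposition \ref{general}(ii), with any $\rho>\frac r2$.

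If $t$ is large, and its distance from the ends of the blocks exceeds a suitable constant, then $|W_b(t)|\gg t^{(r-1)/2}\log^2t$. This exceeds $|E(t)|$, so $W(t)\ne0$. By Jensen's formula, $\phi$ has $O(\log t)$ critical zeros within a bounded distance of the height $t$. Both assertions about the zeros follow.

By (\ref{inversion}) and Plancherel's theorem, with $y=1/T$,
\[
T^{kr-1}\int_T^{2T}\left|\cZ_k\left(\tfrac{kr}2+it\right)\right|^2dt\ll\int_{\mathbb R}\Big|\int_{\mathbb R}W(t)e^{-(y+ix)t}dt\Big|^{2k}dx .
\]
It remains to show that the inner integral has norm $O(T^{r/2+\mu/k+\epsilon})$ in $L^{2k}(dx)$. The part coming from $E$ is $O(T^{r/2}\log T)$ both in $L^2$ and in $L^\infty$, by property (ii).

For $W_b$, fix a small $\eta>0$. The ranges with $2^n>T^{1+\eta}$ contribute $O(1)$ in $L^2$ and in $L^\infty$, by (\ref{Wb}) and (\ref{L1}). By (\ref{laplace}), the other ranges contribute the convolution of $2\chi(x)\re\sum_nD_n(x)$ with $Q(y+ix)$, and the latter has $L^1$ norm $O(\log T)$. Young's inequality and (\ref{khintchine}) give the required bound when $\eta$ is small enough.
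\end{proof}

\begin{remark}\label{open}
The case $k=2$ of Theorem \ref{peaks} shows that $r+\frac12$ is the exact threshold for the criterion by zeros, for every $r>0$. We have not determined whether a larger range is possible when $r<1$ and one fixes $k\ge3$. For the frequencies $2\pi n/h$, our examples come arbitrarily close to $\sigma_a=r+\frac12$ and $\sigma_a=\frac{r+1}2$, but they do not settle these endpoints. Finally, Theorem \ref{few} uses general frequencies, and it concerns the hypothesis in mean square.
\end{remark}

\begin{thebibliography}{99}
\bibitem{berndt} B. C. Berndt, On the zeros of a class of Dirichlet series I, \emph{Illinois J. Math.} \textbf{14} (1970), 244--258.
\bibitem{bochner} S. Bochner, Some properties of modular relations, \emph{Ann. of Math.} \textbf{53} (1951), 332--363.
\bibitem{debranges} L. de Branges, Self-reciprocal functions, \emph{J. Math. Anal. Appl.} \textbf{9} (1964), 433--457.
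\bibitem{deuring} M. Deuring, On Epstein's zeta function, \emph{Ann. of Math.} \textbf{38} (1937), 585--593.
\bibitem{hl} G. H. Hardy and J. E. Littlewood, The zeros of Riemann's zeta-function on the critical line, \emph{Math. Z.} \textbf{10} (1921), 283--317.
\bibitem{hecke36} E. Hecke, \"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung, \emph{Math. Ann.} \textbf{112} (1936), 664--699.
\bibitem{hecke37} E. Hecke, \"Uber Dirichlet-Reihen mit Funktionalgleichung und ihre Nullstellen auf der Mittelgeraden, \emph{Sitzungsber. Bayer. Akad. Wiss.} (1937), 73--95.
\bibitem{hmv} A. M. Hossain, K. Mahatab and A. Vatwani, Large values of Hardy's function from the Selberg class, arXiv:2610.36885.
\bibitem{knopp} M. I. Knopp, On Dirichlet series satisfying Riemann's functional equation, \emph{Invent. Math.} \textbf{117} (1994), 361--372.
\bibitem{msr} A. Mukhopadhyay, K. Srinivas and K. Rajkumar, On the zeros of functions in the Selberg class, arXiv:0804.0715.
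\bibitem{ramachandra} K. Ramachandra, \emph{On the Mean-Value and Omega-Theorems for the Riemann Zeta-Function}, Tata Institute of Fundamental Research and Springer, 1995.
\bibitem{ry} P. Ribeiro and S. Yakubovich, On the Epstein zeta function and the zeros of a class of Dirichlet series, arXiv:2112.10561.
\bibitem{rubio} J. L. Rubio de Francia, Factorization theory and $A_p$ weights, \emph{Amer. J. Math.} \textbf{106} (1984), 533--547.
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
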